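\documentclass{article}
\usepackage[totalwidth=16cm,totalheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{A short solution of the Fuchsian Christoffel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fillastre and Veronelli characterized the measures on a compact hyperbolic manifold that are the first area measure of an invariant convex set of Minkowski space. We give a short, self-contained proof of their theorem.

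The first area measure is read off from the volume of a very thick parallel set, by a first order expansion in polar coordinates. This needs neither the Steiner formula nor any approximation of convex sets. One sequence of radial test functions then gives an integral formula for the support function, valid at every point. Existence, uniqueness and the necessity of the conditions all follow from this formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Area measures and the Christoffel problem}

The local parallel sets of a Euclidean convex body have a volume that is polynomial in their thickness. The coefficients are the area measures of the body \cite{Sch}, and the Christoffel problem asks which measures on the sphere occur as the area measure of order one. Firey \cite{Fir} and Berg \cite{Ber} solved it by inverting a linear equation for the support function. For regular densities, simpler criteria are given in \cite{LWW}.

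Fillastre and Veronelli \cite{FV} carried this theory over to Minkowski space, that is $\R^{d+1}$, $d\geq1$, with the form
\[
\la x,y\ra=x_1y_1+\dots+x_dy_d-x_{d+1}y_{d+1}.
\]
Let $\F=\{x:\la x,x\ra<0,\ x_{d+1}>0\}$ be the future cone, let $\|x\|=\sqrt{-\la x,x\ra}$ on it, and let $\Hy^d=\{x\in\F:\|x\|=1\}$ be the hyperbolic space. An \emph{F-convex set} is a non-empty intersection $K$ of half-spaces $\{\la\cdot,\eta\ra\leq c\}$, $\eta\in\F$, such that
\[
H(\eta)=\sup_{p\in K}\la p,\eta\ra
\]
is finite for every $\eta\in\F$. The restriction $h$ of $H$ to $\Hy^d$ is the \emph{support function} of $K$. For a Borel set $\omega\subset\Hy^d$ and $\eps>0$, let $V_\eps(K,\omega)$ be the Lebesgue measure of the parallel set
\[
K_{(0,\eps]}(\omega)=\{p+t\eta\ :\ \eta\in\omega,\ 0<t\leq\eps,\ p\in K,\ \la p,\eta\ra=h(\eta)\}.
\]
In \cite{FV} the area measures $S_i(K,\cdot)$ are the coefficients of the Steiner formula
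\begin{equation}\label{steiner}
V_\eps(K,\omega)=\frac1{d+1}\sum_{i=0}^d\eps^{d+1-i}\binom{d+1}{i}S_i(K,\omega),
\end{equation}
where $S_0$ is the hyperbolic volume. So the first area measure is the coefficient of $\eps^d$.

\subsection{The Fuchsian case}

Fix a group $\Gamma$ of linear isometries preserving $\F$ such that $\Hy^d\to M=\Hy^d/\Gamma$ is the universal covering of a compact hyperbolic manifold. If $K$ is $\Gamma$-invariant, then $V_\eps(K,\cdot)$ descends to a measure $\bar V_\eps$ on $M$. We say that $K$ \emph{has first area measure} $\bar\mu$ if, for all $f\in C^\infty(M)$,
\begin{equation}\label{def}
\int_M f\dd\bar V_\eps=\frac{\eps^{d+1}}{d+1}\int_M f+\eps^d\int_M f\dd\bar\mu+o(\eps^d)\qquad\text{as }\eps\to+\infty .
\end{equation}
This picks out the same coefficient as \eqref{steiner}, but it does not presuppose that the volume is a polynomial.

Let $\rho$ be the hyperbolic distance. A sphere of radius $t$ in $\Hy^d$ has area $A(t)=v_{d-1}\sinh^{d-1}t$, where $v_{d-1}$ is the area of $\mathbb S^{d-1}$. For $x,y\in\Hy^d$ and $\eta,\nu\in\F$, put
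\begin{gather*}
G(x,y)=-\cosh\rho(x,y)\int_{\rho(x,y)}^{\infty}\frac{\mathrm{d}t}{A(t)\cosh^2t}\in[-\infty,0),\\
\tilde G(\eta,y)=\|\eta\|\,G\Big(\frac{\eta}{\|\eta\|},y\Big),\qquad
\Lambda(\eta,\nu,y)=\tilde G(\eta,y)+\tilde G(\nu,y)-\tilde G(\eta+\nu,y).
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.1]{FV}}]\label{main}
Let $\bar\mu$ be a positive Radon measure on $M$, let $\mu$ be its lift to $\Hy^d$, and let
\[
h_\mu(x)=d\int_{\Hy^d}G(x,y)\dd\mu(y)\in[-\infty,0].
\]
\begin{enumerate}
\item The function $h_\mu$ is locally integrable, and $\frac1d\Delta h_\mu-h_\mu=\mu$ in the sense of distributions on $\Hy^d$.
\item Some $\Gamma$-invariant F-convex set has first area measure $\bar\mu$ if and only if
\begin{enumerate}[label=(\alph*)]
\item $h_\mu(x)$ is finite for every $x\in\Hy^d$, and
\item $\int_{\Hy^d}\Lambda(\eta,\nu,y)\dd\mu(y)\geq0$ for all $\eta,\nu\in\F$.
\end{enumerate}
This set is then unique, and its support function is $h_\mu$.
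\item Suppose that $\bar\mu$ has a positive density in $C^{k,\alpha}(M)$, with $k\geq0$ and $0\leq\alpha<1$. If $\alpha>0$, then $h_\mu\in C^{k+2,\alpha}(\Hy^d)$. If $k=\alpha=0$, then $h_\mu\in C^{1,\beta}(\Hy^d)$ for all $\beta<1$.
\end{enumerate}
\end{theorem}

The factor $d$ in $h_\mu$ is missing from the display in \cite[Theorem 1.1]{FV}. It is present in the definition of the distribution $h_\mu$ to which that statement refers \cite[Section 4.2]{FV}, and it has no effect on (a) and (b).

\subsection{Earlier work and content of the paper}

There are two things to prove: the first area measure equals $\frac1d\Delta h-h$, and $G$ inverts this operator.

In \cite{FV} the first point takes several steps. The Steiner formula is proved for polyhedra and for smooth sets. It is extended to invariant sets by weak continuity, using the covolume, and then to all F-convex sets, by making a compact piece of the boundary part of a set invariant under a suitable lattice. Finally $S_1$ is identified by combining this extension with smooth approximation. The construction relies on Bonsante's theory of the cosmological time \cite{Bon}. Ablondi \cite{Abl} recently proved the Steiner formula for general convex cones, also by approximation. Related measures are studied in \cite{BoF,BaF}, and \cite{Fil} is a survey. We know of no other proof of Theorem~\ref{main}.

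Here all these steps are replaced by one computation. In Section~\ref{sec:back} the parallel sets are described by a minimization problem on $\Hy^d$. In Section~\ref{sec:area} the minimizer is expanded to first order, which gives \eqref{def} directly. The minimization problem is the Lorentzian form of the classical expression of the distance to a convex body through its support function. The expansion is modelled on that of Moreau's proximal map \cite{Mor}.

For the second point, \cite{FV} follows Helgason \cite{Hel}, Sovertkov, and Lopes de Lima and Soares de Lira; see the references in \cite[Section 4.1]{FV}. It commutes the Laplacian with spherical means, estimates $G$ at $0$ and at infinity, passes to measures by duality, and proves uniqueness separately. In Section~\ref{sec:chr} these steps are replaced by one identity, in the manner of the Jensen and Riesz formulas for subharmonic functions. The identity holds at \emph{every} point, which is what (a) and (b) require.

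No result of the papers above is used. Besides calculus and integration theory, we use that a convex function on an open set is locally Lipschitz and has subgradients, and that a Lipschitz function is differentiable almost everywhere. Part 3 of the theorem is, as in \cite{FV}, an application of standard elliptic regularity. The proof never uses \eqref{steiner}. For the reader who wants the agreement of the two definitions to be self-contained too, \eqref{steiner} is proved in the appendix.

\section{Background on convex sets}\label{sec:back}

\subsection{Notations}

We write $L=\frac1d\Delta-1$. For $u,\eta\in\Hy^d$ we have $-\la u,\eta\ra=\cosh\rho(u,\eta)$. In the polar coordinates $x=ru$ of $\F$, with $r>0$ and $u\in\Hy^d$, the Lebesgue measure is $r^d\dd r\dd u$, where $\mathrm{d}u$ is the hyperbolic volume. Functions on $M$ are identified with $\Gamma$-invariant functions on $\Hy^d$.

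\subsection{Support functions}

A function on $\F$ is \emph{sublinear} if it is positively $1$-homogeneous and subadditive.

\begin{lemma}\label{support}
The map $K\mapsto H$ is a bijection from the F-convex sets onto the sublinear functions $\F\to\R$. The set $K$ is $\Gamma$-invariant if and only if $h$ is, and in this case $h$ is bounded and Lipschitz on $\Hy^d$.
\end{lemma}

\begin{proof}
By definition, $H$ is sublinear and $K=\{p:\la p,\cdot\ra\leq H\text{ on }\F\}$. Conversely, a sublinear function $H$ is convex, so at each $\eta\in\F$ there is $p$ with $H(\xi)\geq H(\eta)+\la p,\xi-\eta\ra$ for all $\xi\in\F$. Homogeneity forces $\la p,\eta\ra=H(\eta)$, and then $\la p,\cdot\ra\leq H$. So $\{p:\la p,\cdot\ra\leq H\}$ is an F-convex set, and its function is $H$. The bijection commutes with the action of $\Gamma$. Finally, $H$ is locally Lipschitz and $M$ is compact.
\end{proof}

\subsection{Orthogonal projection}

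Let $K$ have a bounded support function $h$. Then $K\subset\overline\F$, because $\la x,\cdot\ra$ is unbounded from above on $\Hy^d$ when $x\notin\overline\F$. For $x=ru\in\F$ put
\begin{equation}\label{T}
T(x)=\min_{\eta\in\Hy^d}\big(h(\eta)-\la x,\eta\ra\big)=\min_{\eta\in\Hy^d}\big(h(\eta)+r\cosh\rho(u,\eta)\big).
\end{equation}
The second expression shows that the minimum is attained, and that the minimizers stay in a compact set when $x$ does. The function $T$ is concave, hence continuous.

\begin{lemma}\label{proj}
For $x\in\R^{d+1}$, $\eta\in\Hy^d$ and $t>0$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the point $p=x-t\eta$ belongs to $K$, and $\la p,\eta\ra=h(\eta)$;
\item $x\in\F$, $T(x)=t$, and $\eta$ is a minimizer in \eqref{T}.
\end{enumerate}
When they hold, $\eta$ is the only minimizer.
\end{lemma}

\begin{proof}
Let $\Phi=H-\la x,\cdot\ra$, a sublinear function. Condition (i) can be rewritten as
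\begin{equation}\label{cosh}
\Phi(\nu)\geq-t\la\eta,\nu\ra=t\cosh\rho(\eta,\nu)\quad\text{for all }\nu\in\Hy^d,\quad\text{with equality at }\nu=\eta .
\end{equation}
It also gives $x\in\overline\F+\F=\F$. So (i) implies (ii) and the uniqueness of the minimizer.

If (ii) holds, then $\Phi\geq t\|\cdot\|$ on $\F$ and $\Phi(\eta)=t$. For $\nu\in\Hy^d$ and $s>0$ we get
\[
s\,\Phi(\nu)\geq\Phi(\eta+s\nu)-\Phi(\eta)\geq t\big(\|\eta+s\nu\|-1\big).
\]
Dividing by $s$ and letting $s\to0$ gives \eqref{cosh}.
\end{proof}

When $T(x)>0$, call the minimizer $N(x)$. A limit of minimizers is a minimizer, so $N$ is continuous. The lemma says that
\begin{equation}\label{parallel}
K_{(0,\eps]}(\omega)=\{x\in\F:\ 0<T(x)\leq\eps,\ N(x)\in\omega\}.
\end{equation}

\begin{remark}[\textbf{Cosmological time}]
If (i) holds and $q\in K$ is in the past of $x$, then $\|x-q\|\leq-\la x-q,\eta\ra\leq t$. So $p$ maximizes the Lorentzian distance to $x$ among such points. Thus $T$ and $N$ are the cosmological time and the normal field of \cite{Bon}, and \eqref{parallel} is the form in which \cite{FV} defines the parallel sets.
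\end{remark}

\section{The first area measure}\label{sec:area}

\begin{proposition}\label{area}
Let $K$ be a $\Gamma$-invariant F-convex set with support function $h$, and let $f\in C^\infty(M)$. As $\eps\to+\infty$,
\[
\int_M f\dd\bar V_\eps=\frac{\eps^{d+1}}{d+1}\int_M f+\eps^d\int_M h\,Lf+o(\eps^d).
\]
Hence $K$ has first area measure $\bar\mu$ if and only if $Lh=\mu$ in the sense of distributions on $\Hy^d$.
\end{proposition}

\begin{proof}
The function $T$ is $\Gamma$-invariant and $N$ is equivariant. So by \eqref{parallel} the left hand side is the integral of $f\circ N$ over $\{0<T\leq\eps\}/\Gamma$. We compute it in the polar coordinates of $\F/\Gamma=(0,\infty)\times M$.

Let $C>0$ bound both $|h|$ and the Lipschitz constant of $h$. If $r>C$, then $T(ru)\geq r-C>0$. Put $\delta=\rho(u,N(ru))$. Comparing the minimizer in \eqref{T} with $\eta=u$ gives
\[
r\delta^2/2\leq r(\cosh\delta-1)\leq h(u)-h(N(ru))\leq C\delta .
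\]
Therefore
\begin{equation}\label{est}
\delta\leq\frac{2C}r\qquad\text{and}\qquad r+h(u)-\frac{2C^2}r\leq T(ru)\leq r+h(u).
\end{equation}

\emph{The integrand.} Write $N(ru)=\exp_u(w_r/r)$, so that $|w_r|\leq2C$. By \eqref{T}, the tangent vector $w_r$ minimizes
\[
w\longmapsto r\big[h(\exp_u(w/r))-h(u)\big]+r^2\big[\cosh(|w|/r)-1\big].
\]
Suppose that $h$ is differentiable at $u$, as it is almost everywhere. As $r\to\infty$ these functions converge, uniformly on bounded sets, to $\la\nabla h(u),w\ra+|w|^2/2$. The only minimizer of the limit is $-\nabla h(u)$, so $w_r\to-\nabla h(u)$. Hence
\[
f(N(ru))=f(u)+\frac{a(r,u)}r,
\]
where $a$ is bounded and $a(r,u)\to-\la\nabla f,\nabla h\ra(u)$ for almost every $u$.

\emph{The domain.} Let $\eps>2C$. By \eqref{est}, the set $\{0<T\leq\eps\}$ contains $\{C<r\leq\eps-h(u)\}$, and its other points satisfy $r\leq C$ or $0<r+h(u)-\eps\leq2C^2/(\eps-C)$. In $\F/\Gamma$ these other points have volume $O(\eps^{d-1})$.

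Consequently, using dominated convergence for the term in $a$,
\begin{align*}
\int_M f\dd\bar V_\eps&=\int_M\int_C^{\eps-h(u)}\big(f(u)\,r^d+a(r,u)\,r^{d-1}\big)\dd r\dd u+O(\eps^{d-1})\\
&=\frac{\eps^{d+1}}{d+1}\int_M f-\eps^d\int_M\Big(fh+\frac1d\la\nabla f,\nabla h\ra\Big)+o(\eps^d).
\end{align*}
An integration by parts gives the expansion. So \eqref{def} means that $Lh=\bar\mu$ on $M$. This equation is local, hence equivalent to $Lh=\mu$ on $\Hy^d$.
\end{proof}

\section{The Christoffel problem}\label{sec:chr}

\subsection{A representation formula}

\begin{proposition}\label{rep}
Let $h$ be a bounded continuous function on $\Hy^d$ such that the distribution $Lh$ is a positive Radon measure $\mu$. Then
\[
h(x)=d\int_{\Hy^d}G(x,y)\dd\mu(y)\qquad\text{for every }x\in\Hy^d .
\]
\end{proposition}

\begin{proof}
Fix $x$ and write $\rho=\rho(x,\cdot)$. Choose a smooth non-decreasing function $\theta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The functions $\psi_n(t)=\theta(nt)-\theta(t/n)$ are non-negative, have compact support in $(0,\infty)$, and increase to $1$ there. Put
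\[
f_n=-\cosh\rho\int_\rho^\infty\frac{\psi_n(t)}{A(t)\cosh^2t}\dd t .
\]
Near $x$ this is a constant multiple of the smooth function $\cosh\rho=-\la x,\cdot\ra$, so $f_n\in C_c^\infty(\Hy^d)$. Moreover $f_n\leq0$, and $f_n$ decreases to $G(x,\cdot)$ at every point.

On radial functions $\Delta=\partial_\rho^2+(A'/A)\partial_\rho$, and in particular $\Delta\cosh\rho=d\cosh\rho$. So for any smooth $w=w(\rho)$,
\[
(\Delta-d)(w\cosh\rho)=\frac{(A\cosh^2\!\rho\;w')'}{A\cosh\rho},\qquad\text{whence}\qquad d\cdot Lf_n=\frac{\psi_n'(\rho)}{A(\rho)\cosh\rho}.
\]
Let $m(t)$ be the mean of $h$ on the sphere with centre $x$ and radius $t$. Testing $Lh=\mu$ against $f_n$ gives
\[
d\int f_n\dd\mu=\int_0^\infty\psi_n'(t)\frac{m(t)}{\cosh t}\dd t=\int_1^2\theta'(s)\Big(\frac{m(s/n)}{\cosh(s/n)}-\frac{m(ns)}{\cosh(ns)}\Big)\dd s .
\]
The right hand side tends to $h(x)$, because $h$ is continuous and bounded. The left hand side tends to $d\int G(x,y)\dd\mu(y)$ by monotone convergence.
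\end{proof}

Two special cases will be needed. For $h=-1$ we have $Lh=1$, so
\begin{equation}\label{mass}
d\int_{\Hy^d}|G(x,y)|\dd y=1 .
\end{equation}
For $f\in C_c^\infty(\Hy^d)$, the proposition applies to $f-c$ when $c\geq\sup|Lf|$. Together with \eqref{mass}, this gives
\begin{equation}\label{fund}
f(x)=d\int_{\Hy^d}G(x,y)\,Lf(y)\dd y .
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

\emph{Part 1.} The kernel $G$ is symmetric and invariant under isometries, so $h_\mu$ is $\Gamma$-invariant. Let $D\subset\Hy^d$ be a Borel set meeting each orbit exactly once. By Tonelli's theorem and \eqref{mass},
\[
\int_D|h_\mu|=d\sum_{\gamma\in\Gamma}\int_D\int_D|G(\gamma^{-1}x,y)|\dd x\dd\mu(y)=\mu(D)=\bar\mu(M)<\infty .
\]
So $h_\mu$ is integrable on $M$, and hence locally integrable on $\Hy^d$. For $f\in C_c^\infty(\Hy^d)$, Fubini's theorem and \eqref{fund} now give
\[
\int_{\Hy^d}h_\mu\,Lf=\int_{\Hy^d}\Big(d\int_{\Hy^d}G(x,y)\,Lf(x)\dd x\Big)\dd\mu(y)=\int_{\Hy^d}f\dd\mu .
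\]

\emph{Part 2.} The $1$-homogeneous extension of $h_\mu$ to $\F$ is $H_\mu(\eta)=d\int\tilde G(\eta,y)\dd\mu(y)$. So (a) and (b) together say exactly that $H_\mu$ is finite and sublinear.

If they hold, then $h_\mu$ is the support function of a $\Gamma$-invariant F-convex set, by Lemma~\ref{support}. This set has first area measure $\bar\mu$, by Part 1 and Proposition~\ref{area}.

Conversely, let $K$ be a $\Gamma$-invariant F-convex set with first area measure $\bar\mu$. Its support function $h$ is bounded and continuous, and $Lh=\mu$ by Proposition~\ref{area}. Proposition~\ref{rep} gives $h=h_\mu$ at every point. So (a) and (b) hold, and $\bar\mu$ determines $K$.

\emph{Part 3.} We use interior elliptic regularity \cite[Theorem 3.54]{Aub}. Let $P$ be a second order linear elliptic operator with smooth coefficients, and let $v$ be a distribution. If $Pv\in C^{k,\alpha}_{\rm loc}$ with $0<\alpha<1$, then $v\in C^{k+2,\alpha}_{\rm loc}$. If $Pv\in L^p_{\rm loc}$ with $1<p<\infty$, then $v\in W^{2,p}_{\rm loc}$, which for $p>d$ embeds in $C^{1,1-d/p}_{\rm loc}$.

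By Part 1, $h_\mu$ therefore agrees almost everywhere with a function $h$ that is locally of the stated class. Being continuous, $h$ is $\Gamma$-invariant. So $h$ is bounded, and its local H\"older bounds are uniform. Proposition~\ref{rep} then gives $h=h_\mu$ everywhere. \qed

\appendix
\section{The Steiner formula}

This appendix is not used above. It shows that \eqref{steiner} holds for every F-convex set with bounded support function, say $|h|\leq C$, and so for every invariant one. The scheme is the usual one, approximation and passage to the limit, as in \cite{Sch,FV,Abl}. Smoothing by a group average is classical for the rotation group.

Suppose first that $h$ is smooth. The only $p\in K$ with $\la p,\eta\ra=h(\eta)$ is the Lorentzian gradient of $H$ at $\eta$, namely $\nabla h(\eta)-h(\eta)\eta$. By Lemma~\ref{proj}, the map
\[
(\eta,t)\longmapsto\nabla h(\eta)+(t-h(\eta))\,\eta
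\]
is a bijection from $\Hy^d\times(0,\infty)$ onto $\{T>0\}$, with inverse $(N,T)$. Its differential sends $\partial_t$ to $\eta$, and $X\in T_\eta\Hy^d$ to $RX+tX$, where $R=\nabla^2h-h\,\mathrm{Id}$. Here $R\geq0$, since $R$ is the Hessian of $H$ on $T_\eta\Hy^d$. Therefore
\[
V_\eps(K,\omega)=\int_0^\eps\int_\omega\det(R+t\,\mathrm{Id})\dd\eta\dd t .
\]
This is \eqref{steiner}, with positive measures $S_i$ and with $S_0$ the volume.

In general, put $h_n(\eta)=\int h(g\eta)\chi_n(g)\dd g$. Here $\mathrm{d}g$ is Haar measure on $SO_0(d,1)$, and the $\chi_n$ are smooth probability densities whose supports shrink to the identity. The $h_n$ are smooth, satisfy $|h_n|\leq C$, and converge to $h$ locally uniformly. Averages of sublinear functions are sublinear, so they are support functions of F-convex sets $K_n$.

For $x\in\F$, the minimizers in \eqref{T} stay in a compact set independent of $n$. Hence $T_n(x)\to T(x)$, and $N_n(x)\to N(x)$ when $T(x)>0$. The level sets of $T$ have measure zero, because $T(ru)$ is strictly increasing in $r$. So for $f\in C_c(\Hy^d)$,
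\[
\mathbf 1_{\{0<T_n\leq\eps\}}\,f\circ N_n\longrightarrow\mathbf 1_{\{0<T\leq\eps\}}\,f\circ N\qquad\text{almost everywhere on }\F .
\]
These functions vanish outside a fixed bounded set: where they are non-zero, $N_n(x)\in\operatorname{supp}f$ and $-\la x,N_n(x)\ra\leq\eps+C$. By dominated convergence, $\int f\dd V_\eps(K_n,\cdot)\to\int f\dd V_\eps(K,\cdot)$ for each $\eps>0$.

Pointwise convergent polynomials of bounded degree have convergent coefficients. So each $\int f\dd S_i(K_n,\cdot)$ converges. The limit is a positive linear functional of $f$, hence a Radon measure $S_i(K,\cdot)$, and these measures satisfy \eqref{steiner}. \qed

\end{document}
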